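\documentclass[reprint,amsmath,amssymb,aps,pra,floatfix]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{Cancelling the side modes of a cavity-enhanced source of entangled photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many quantum memories accept light only within one narrow line, while cavity-enhanced downconversion produces a comb of lines. A recent design with two crystals in one cavity thins out this comb by enlarging the cluster spacing and reaches a calculated Bell-state fidelity of $0.93$. We derive a sharp limit for this strategy, valid for any poling pattern and any intracavity delay, and present a source that exceeds it. A partial reflector on one crystal facet makes the pairs from two passes of the pump cancel at every unwanted double resonance. For the wavelengths, total crystal length, cavity length and losses of the earlier design, the fidelity is at least $0.9998$ with all longitudinal modes counted. For linewidths below $4\,$MHz and an escape efficiency of $80\%$ it is at least $0.993$, where the cluster effect cannot exceed $0.19$. These bounds assume linear dispersion and ideal settings. We estimate that percent-level errors and higher-order dispersion cost less than $0.005$ behind a bandpass a few nanometers wide.
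\end{abstract}
\maketitle

\section{Introduction}
Quantum repeaters distribute entanglement by storing photons in quantum memories~\cite{Azuma}. A source for this task should emit entangled pairs into a single line a few MHz wide, and it should lose few of the photons it creates. Spontaneous parametric downconversion (SPDC) in a cavity provides the linewidth~\cite{Ou}, but it generally populates many longitudinal modes.

The usual remedy inside the source is the cluster effect: signal and idler have different free spectral ranges, so few of their modes are resonant together~\cite{Eckardt}. It has been exploited in waveguide resonators~\cite{Pomarico,Luo}, in a monolithic cavity with a double-pass pump~\cite{Chuu2012}, and with an additional birefringent crystal~\cite{Moqanaki}. The nearest modes remain almost doubly resonant, however, and raising the finesse to suppress them lowers the escape efficiency. A recent monolithic source with an escape efficiency of $94\%$ still relied on etalons at a linewidth of $168\,$MHz~\cite{Barcons}. Other proposals use backward-wave SPDC, which needs very short poling periods~\cite{Chuu2011}, or an absorbing slow-light medium inside the cavity~\cite{Prabhu}.

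Entanglement requires four resonant modes. It has been generated with two crossed crystals in one cavity~\cite{Wang2004,Wang2017} and with two monolithic cavities of about $400\,$MHz linewidth~\cite{Gao}. Ref.~\cite{Wan} used degenerate transverse modes and measured a fidelity of $0.969$ at $13.8\,$MHz behind an etalon. The work closest to ours is that of Pu\v{s}avec, Ul\v{c}akar and Kaltenbaek~\cite{Pusavec}. They proposed a two-crystal source at $780\,$nm and $1550\,$nm with a linewidth of about $4\,$MHz. By adding an intracavity delay between signal and idler, they calculated an unfiltered fidelity of $0.93$ in a model that keeps one line per cluster.

Here, we show how far the cluster effect can be pushed and how to go beyond it. Our source builds on three known ideas. Pair creation can be frustrated by a second pass of the pump~\cite{Herzog}, which allows spectral shaping in nonlinear interferometers~\cite{Cui}. A Gires--Tournois mirror imprints a resonant phase without loss~\cite{Gires}. Nested-cavity parametric oscillators reflect signal and idler at different surfaces~\cite{Boucon}. What is new is an air gap matched to the walk-off of the crystal, which puts a zero of the pair amplitude on every unwanted double resonance and also suppresses the neighbors of the wanted line. The two fidelity bounds, Eqs.~\eqref{eq:limit} and~\eqref{eq:main}, are likewise new to our knowledge.

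Section~\ref{sec:source} describes the source, and Section~\ref{sec:cavity} gives its spectrum. Section~\ref{sec:comparison} states the two bounds, which are proved in the appendices. We evaluate them for specific cavities in Section~\ref{sec:parameters} and discuss control and tolerances in Section~\ref{sec:control}.

\section{A two-crystal source with a coated facet}
\label{sec:source}

\subsection{Downconversion in two passes}
The elements along the cavity axis are
\begin{equation*}
\mathrm{M}_1\ \Big(\qquad \boxed{\text{crystal 1}}\ \ \boxed{\text{crystal 2}}\Big\vert\ \xleftrightarrow{\ d\ }\ \Big)\ \mathrm{M}_2 .
\end{equation*}
Both crystals have length $l$, and their optic axes are perpendicular. A continuous-wave pump enters through the output mirror $\mathrm{M}_1$. The mirror $\mathrm{M}_2$ reflects pump, signal and idler. The facet of crystal~2 that faces $\mathrm{M}_2$ transmits pump and idler but reflects the signal with amplitude $b$, where $0\le b<1$. It is separated from $\mathrm{M}_2$ by an air gap of width $d$.

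Following Ref.~\cite{Pusavec}, we use type-II SPDC in $5\%$ MgO-doped periodically poled lithium niobate, with the signal at $780.24\,$nm and the idler at $1550\,$nm. The Sellmeier equations of Ref.~\cite{Gayer} give the room-temperature group indices
\begin{equation}
\begin{aligned}
n^g_{o}(\omega_s)&=2.3624, & n^g_{e}(\omega_i)&=2.1743,\\
n^g_{e}(\omega_s)&=2.2613, & n^g_{o}(\omega_i)&=2.2607.
\end{aligned}
\label{eq:indices}
\end{equation}
We phase match an ordinary signal and an extraordinary idler. In one pass through the crystal that created the pair, the signal falls behind the idler by the walk-off time
\begin{equation}
\tau=\frac{l}{c}\left[n^g_o(\omega_s)-n^g_e(\omega_i)\right],
\end{equation}
which is $3.14\,$ps for $l=5\,$mm. In the other crystal the second line of Eq.~\eqref{eq:indices} applies, and the walk-off nearly vanishes. This coincidence is known from broadband frequency doubling~\cite{Yu}.

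Our model neglects this small walk-off. It also assumes low gain, plane waves and wave numbers linear in frequency. All losses are lumped at $\mathrm{M}_1$ and do not depend on detuning or polarization. Appendix~\ref{app:errors} estimates the main corrections.

Let signal and idler have frequencies $\omega_s+\omega$ and $\omega_i-\omega$, and put $w=e^{i\omega\tau}$. One pass creates pairs whose relative delay is uniform on $[0,\tau]$, so their amplitude is
\begin{equation}
f(\omega)=\frac1\tau\int_0^\tau e^{i\omega t}\,dt=\frac{w-1}{i\omega\tau}.
\end{equation}
We make the gap resonant at $\omega_s$ and match its round-trip time to the walk-off:
\begin{equation}
2d/c=\tau .
\label{eq:gap}
\end{equation}
For $l=5\,$mm this gives $d=0.47\,$mm. Up to constant phases, the idler then acquires a factor $w^{-1}$ in the gap. Summing the multiple reflections of the signal gives the factor
\begin{equation}
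B=-b+\frac{(1-b^2)w}{1-bw}=\frac{w-b}{1-bw},\qquad |B|=1 .
\end{equation}

A pair created on the way to $\mathrm{M}_2$ is multiplied by $Bw^{-1}$ on reflection and by $w$ on its return through the crystal. It then interferes with a pair created by the returning pump. We set the constant phase between the passes so that they add at $\omega=0$ (see Section~\ref{sec:control}). The amplitude generated per round trip is then
\begin{equation}
\Phi(\omega)=f\,\frac{1+B}{2}=\frac{(1-b)(w^2-1)}{2i\omega\tau\,(1-bw)} .
\label{eq:Phi}
\end{equation}
Since $\Phi(0)=1$ for every $b$, the coating does not reduce the peak spectral brightness. Away from the gap resonance, the signal turns around at the facet and $B\approx-1$. The detour of the idler then undoes the walk-off, so the two passes become indistinguishable and cancel.

\subsection{Obtaining a Bell state}
Crystal~1 emits a horizontal signal and a vertical idler, and crystal~2 does the opposite. The pairs that leave through $\mathrm{M}_1$ are in the state
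\begin{equation}
\begin{split}
|\Psi\rangle\propto\int d\omega\,\big[&\psi_1(\omega)\,a_H^\dagger(\omega_s+\omega)a_V^\dagger(\omega_i-\omega)\\
-{}&\psi_2(\omega)\,a_V^\dagger(\omega_s+\omega)a_H^\dagger(\omega_i-\omega)\big]|\mathrm{vac}\rangle .
\end{split}
\end{equation}
Equation~\eqref{eq:Phi} holds for both processes, because the crystal that did not create the pair adds no walk-off. Moreover, each polarization crosses one crystal as an ordinary wave and the other as an extraordinary wave. For equal lengths the two polarizations therefore have the same resonances.

Ref.~\cite{Pusavec} avoids equal lengths because the joint cluster spacing diverges there. We use the coincidence of the two combs instead: every double resonance is a quadruple resonance. With a suitable pump polarization we have $\psi_1=\psi_2\equiv\psi$. The state is then the Bell state $|\psi^-\rangle$ times a spectral amplitude, and only the unwanted frequencies lower the fidelity.

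\section{Cavity enhancement}
\label{sec:cavity}

\subsection{Resonances and emission spectrum}
Each photon can make any number of round trips before it leaves. Summing the two geometric series gives~\cite{Jeronimo}
\begin{equation}
\psi(\omega)\propto\frac{\Phi(\omega)}{(1-r_se^{i\theta_s})(1-r_ie^{-i\theta_i})}.
\end{equation}
Here, $\mathcal L_j=1-r_j^2$ is the round-trip loss of photon $j=s,i$, including the output coupling. The phases $\theta_j(\omega)$ vanish at the wanted resonance $\omega=0$. With $\mu_j=(1-r_j)/(1+r_j)$, the spectrum $|\psi|^2$ is proportional to
\begin{equation}
S(\omega)=\frac{|\Phi|^2}{D_sD_i},\qquad
D_j=\sin^2\frac{\theta_j}{2}+\mu_j^2\cos^2\frac{\theta_j}{2}.
\label{eq:S}
\end{equation}
We write $T_j=\theta_j'(0)$ for the round-trip times and $\kappa_j=2\mu_j/T_j$ for the decay rates. For small losses, the finesse is $\pi/(2\mu_j)$ and the full linewidth is $\Delta\nu_j=\kappa_j/\pi$.

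In our source $\theta_i=\omega T_i$. A round trip contains two passes through the crystal and one reflection at the gap, so
\begin{equation}
e^{i(\theta_s-\theta_i)}=w^2\cdot Bw^{-1}=wB .
\end{equation}
Differentiating gives
\begin{equation}
\theta_s'(\omega)=T_i+\tau+\tau\,\frac{1-b^2}{|1-bw|^2}.
\label{eq:slope}
\end{equation}
This slope is largest at $\omega=0$, where
\begin{equation}
T_s=T_i+\Theta,\qquad \Theta=\frac{2\tau}{1-b}.
\end{equation}
Because $wB-1=(w^2-1)/(1-bw)$, Eq.~\eqref{eq:Phi} can be written as
\begin{equation}
\Phi(\omega)=\frac{e^{i(\theta_s-\theta_i)}-1}{i\omega\Theta}.
\label{eq:identity}
\end{equation}

This identity is the reason for the choice~\eqref{eq:gap}. A double resonance requires $\theta_s-\theta_i$ to be a multiple of $2\pi$, so $\Phi$ vanishes at every double resonance except $\omega=0$. For $b=0$ we recover the ordinary double-pass pump of Ref.~\cite{Chuu2012}. For $b>0$ the zeros remain matched to the resonances, while the envelope $2/(|\omega|\Theta)$ shrinks by the factor $1-b$.

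\subsection{Fidelity with the target state}
We define the fidelity as the probability that an emitted pair is both in $|\psi^-\rangle$ and in the central line:
\begin{equation}
F=\frac{\frac12\int_{|\omega|\le\pi/T_i}|\psi_1+\psi_2|^2\,d\omega}{\int\left(|\psi_1|^2+|\psi_2|^2\right)d\omega}.
\label{eq:F}
\end{equation}
If only one line per cluster is kept, this is the fidelity of Ref.~\cite{Pusavec}. Equation~\eqref{eq:F} also counts pairs for which just one photon is resonant, and so it is the more demanding measure.

\section{Comparing the cluster effect to side-mode cancellation}
\label{sec:comparison}

\subsection{Sources based on the cluster effect}
Consider any source with the spectrum~\eqref{eq:S} and linear phases $\theta_j=\omega T_j$. This covers monolithic and nested cavities, tuning crystals, and the delay lines of Ref.~\cite{Pusavec}. Let $\tau_0\le T_i$ be the total walk-off in the pumped, phase-matched material during one round trip. The poling pattern, the pump amplitudes and all delays are arbitrary.

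Appendix~\ref{app:limit} shows, in the usual approximation of narrow lines, that the fraction of pairs in the central line obeys
\begin{equation}
F\le\frac{a}{\tanh a}\,\frac{\tanh x_0}{x_0},\qquad
x_0=\frac{\mu_sT_i+\mu_iT_s}{\tau_0},
\label{eq:limit}
\end{equation}
where $a=\mu_s+\mu_iT_s/T_i$. The first factor is below $1.0002$ in all our examples. The bound is sharp: our source with $b=0$ attains it when $T_i/\tau_0$ is an integer.

Equation~\eqref{eq:limit} also limits entangled sources. If the two processes have central fractions $F_1$ and $F_2$, the Cauchy--Schwarz inequality applied to Eq.~\eqref{eq:F} gives $F\le(F_1+F_2)/2$. The bound is concave in $\tau_0$, so for given $\mu_j$ and $T_j$ it is largest when the total crystal length is divided equally. The difference used in $\tau$ is the largest between a signal and an idler index in Eq.~\eqref{eq:indices}. We may therefore take $\tau_0=2\tau$ for every type of copropagating phase matching.

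Now let $\mathcal L_0$ be the parasitic loss per round trip. Suppose both photons must have a linewidth of at most $\Delta\nu$ and an escape efficiency $1-\mathcal L_0/\mathcal L_j$ of at least $\eta$. From $T_j=2\mu_j/(\pi\Delta\nu_j)$ and $\mu_j\ge\mathcal L_j/4$ we obtain
\begin{equation}
x_0\ge\frac{\mathcal L_0^2}{4\pi(1-\eta)^2\,\Delta\nu\,\tau_0}.
\label{eq:tradeoff}
\end{equation}
A fidelity of $0.99$ requires $x_0\lesssim0.175$. For $10\,$mm of crystal and $\mathcal L_0=0.8\%$, the values of Ref.~\cite{Pusavec}, this means $\Delta\nu\gtrsim4.6\,\mathrm{MHz}/(1-\eta)^2$. No choice of delay or poling thus reaches $0.99$ at $4\,$MHz, even if almost no photons are let out.

\subsection{Source with a coated facet}
For $b>0$ the phase $\theta_s$ is not linear, and Eq.~\eqref{eq:limit} does not apply. We take $\Theta\le T_i/2$, so that the window in Eq.~\eqref{eq:F} contains exactly one signal and one idler resonance. Appendix~\ref{app:main} bounds the integrals of Eq.~\eqref{eq:S} without further approximation and yields
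\begin{equation}
F\ge1-\frac{2T_s}{3T_i}\,\frac{x^2}{1-\mu_s\mu_i},\qquad
x=\frac{\mu_sT_i+\mu_iT_s}{\Theta}.
\label{eq:main}
\end{equation}

This is our main result. The walk-off $\tau_0$, which is fixed by the crystals, has been replaced by $\Theta$, which is set by a coating. At equal linewidths and losses, $x=(1-b)x_0$. In particular, the choice $\Theta=T_i/2$ with $\mu_s=\mu_i=\mu$ gives
\begin{equation}
F\ge1-\frac{25\mu^2}{1-\mu^2}
\end{equation}
for every cavity length. Within the model, a longer cavity narrows the line at no cost in this bound or in escape efficiency, in contrast to Eq.~\eqref{eq:tradeoff}.

\section{Choice of cavity parameters}
\label{sec:parameters}

\begin{table}
\caption{Four cavities with two $5\,$mm crystals and $\mathcal L_0=0.8\%$. Signal and idler have the same loss $\mathcal L$. The cluster-effect limit is evaluated for $\tau_0=2\tau$ and $T_s=T_i$, which favors it by allowing a broader signal line. The factor $G$ measures the sensitivity to errors (Appendix~\ref{app:errors}).}
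\label{tab:designs}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & A & B & C & D\\ \hline
Length $cT_i/2$ (mm) & 53 & 53 & 250 & 500\\
Loss $\mathcal L$ (\%) & 0.84 & 4.0 & 4.0 & 1.6\\
Escape efficiency & 0.05 & 0.80 & 0.80 & 0.50\\
Facet amplitude $b$ & 0.95 & 0.95 & 0.985 & 0.985\\
$\Delta\nu_i$ (MHz) & 3.8 & 18.4 & 3.9 & 0.77\\
$\Delta\nu_s$ (MHz) & 2.8 & 13.6 & 3.1 & 0.68\\
$x_0$ & 0.238 & 1.15 & 5.43 & 4.29\\
$x$ & 0.0140 & 0.0677 & 0.0916 & 0.0683\\
$G$ & 1.3 & 2.8 & 12 & 9.1\\ \hline
Cluster effect, $F\le$ & 0.982 & 0.712 & 0.185 & 0.234\\
Coated facet, $F\ge$ & 0.9998 & 0.995 & 0.993 & 0.996\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:designs} evaluates Eqs.~\eqref{eq:limit} and~\eqref{eq:main}. Cavity A has the length and the losses of Ref.~\cite{Pusavec}. A facet reflectivity of $b^2\approx90\%$ lowers the infidelity from the $0.07$ reported there to less than $2\times10^{-4}$. This is a hundred times below the best value the cluster effect allows.

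Most photons are lost inside cavity A. Cavity B is equally compact but has a stronger output coupling. Cavity C keeps this coupling and restores the narrow line through its length. Here the cluster effect would leave more than four fifths of the pairs in unwanted lines, while the coated facet leaves less than one percent. Cavity D reaches sub-MHz linewidths.

The design places two demands on the optics. First, the signal intensity in the gap is enhanced by $K=(1+b)/(1-b)$, and so is any loss there. We budget $0.1\%$ for each of the eight facet crossings in a round trip. The gap can use the $0.2\%$ allotted to the coated facet, which limits its round-trip loss to $50\,$ppm for $b=0.95$ and to $15\,$ppm for $b=0.985$. This calls for low-loss coatings on superpolished surfaces.

Second, the flat coated facet must lie at the waist of the cavity mode, and the coupling must be nearly uniform along each crystal. A Rayleigh range of about $40\,$mm inside the crystals is sufficient (Appendix~\ref{app:errors}). This focus is much weaker than the optimum for brightness~\cite{Boyd}, so a given pair rate needs more pump power.

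\section{Setting and holding the operating point}
\label{sec:control}

The operating point can be reached in three steps. The first is to overlap the resonances of the two polarizations to well within a linewidth. For identical material at equal temperatures, the splittings at both wavelengths are proportional to the difference in crystal length. One adjustment, such as translating a slightly wedged crystal, then removes both. The temperature difference is available as a second control.

The second step is to make the gap resonant for the signal and the cavity resonant for both photons. These three conditions are set by the two mirror positions and the pump frequency, and they can be held with Pound--Drever--Hall locks~\cite{Drever}. The signal resonance is $K$ times more sensitive to the gap width than to the position of $\mathrm{M}_1$. For our examples this corresponds to locking a cavity with a finesse of up to about $5\times10^4$. Motion of either mirror affects both polarizations equally.

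The third step sets the phase between the two passes. Shifting the poling pattern along the beam by $z_0$ changes this phase by $4\pi z_0/\Lambda$, where $\Lambda$ is the poling period, and leaves the resonances unchanged. If the pattern is slightly tilted against the facets, a sideways translation along which the crystal length is constant provides the shift, much as in Ref.~\cite{Imeshev}. Each crystal is moved until its side clusters are weakest. This control is essential, as an uncontrolled phase strengthened the side clusters in Ref.~\cite{Barcons}.

Appendix~\ref{app:errors} gives leading-order estimates for imperfect settings. A mismatch of $3\%$ between the passes, a gap error of $2\,\mu$m and second-order dispersion together cost about $5\times10^{-4}$ in cavity A and $4\times10^{-3}$ in cavity C.

These figures assume that the filter blocking the pump passes $\pm0.75\,$THz, a full width of $3\,$nm at the signal wavelength. Further out, second-order dispersion spoils the cancellation. With no bandpass at all, we estimate that these distant wings add about $1\%$ of unwanted pairs in cavity A, $3\%$ in B, and $10$--$15\%$ in C and D. The same bandpass would not help the source with $b=0$, whose unwanted lines lie next to the central one. We have not modeled multiple pairs, higher transverse modes or residual etalons between the antireflection-coated facets.

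\section{Conclusion}
We have found the highest single-line fidelity that the cluster effect can provide for given crystals, losses and linewidths. We have also shown that a two-crystal source of polarization entanglement exceeds this limit if one facet partly reflects the signal and the adjacent air gap is matched to the walk-off. In the linear-dispersion model, this raises the fidelity of the compact design of Ref.~\cite{Pusavec} from $0.93$ to at least $0.9998$. It also allows fidelities above $0.99$ at MHz linewidths with an escape efficiency of $80\%$, without an external mode-selecting filter. The price is a low-loss, actively stabilized gap, a weak focus, and control of the phase between the two passes.

\appendix

\section{The limit of the cluster effect}
\label{app:limit}

We first find the weight of each line. The cavity factors in Eq.~\eqref{eq:S} have the Fourier series
\begin{equation}
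\frac{\mu_j}{D_j}=\frac{1-r_j^2}{|1-r_je^{i\theta_j}|^2}=\sum_{m=-\infty}^{\infty}r_j^{|m|}e^{im\theta_j}.
\label{eq:poisson}
\end{equation}
For narrow lines $r_j=e^{-\kappa_jT_j}$, and the idler factor is a sum of equal Lorentzians of half-width $\kappa_i$ centered at $\omega_n=2\pi n/T_i$. The narrow-line approximation treats $\Phi$ as constant across each of them. Averaging $e^{im\omega T_s}$ over the $n$th Lorentzian gives $e^{im\omega_nT_s-|m|\kappa_iT_s}$. Resumming the signal series, we find that line $n$ has a weight proportional to
\begin{equation}
W_n=\frac{|\Phi(\omega_n)|^2}{|1-\rho e^{i\omega_nT_s}|^2},\qquad \rho=e^{-(\kappa_s+\kappa_i)T_s}=e^{-2a}.
\label{eq:weights}
\end{equation}
The central fraction is $F=W_0/\sum_nW_n$.

Next, write $\Phi(\omega)=\int\phi(t)e^{i\omega t}dt$, where $t$ is the delay between signal and idler. In each pumped pass, $t$ is an affine function of the point of creation and covers an interval whose length is the walk-off of that pass. Delay lines move these intervals. The poling and the pump determine the values of $\phi$ on them. In every case, $\phi$ vanishes outside a set of measure at most $\tau_0$.

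Wrap $\phi$ onto a circle of circumference $T_i$ by summing its translates. The result vanishes outside a set $E$, which we enlarge if necessary to have measure $\tau_0$. On the circle, define
\begin{equation}
u(t)=\sum_{m\ge0}\rho^m\phi(t-mT_s).
\end{equation}
Then $W_n=|\int u\,e^{i\omega_nt}dt|^2$, and Parseval's theorem gives
\begin{equation}
F=\frac{\left|\int u\,dt\right|^2}{T_i\int|u|^2dt}.
\label{eq:Fu}
\end{equation}

We now use the first-return construction of Kac~\cite{Kac}. For $t\in E$, let $h(t)$ be the smallest $m\ge1$ with $t+mT_s\in E$. Take any point where $u\ne0$ and step backwards by $T_s$ until $E$ is first reached. This represents the point uniquely as $t+mT_s$ with $t\in E$ and $0\le m<h(t)$. Different pairs $(t,m)$ of this kind give different points, and translations preserve length, so
\begin{equation}
\int_Eh(t)\,dt\le T_i .
\label{eq:kac}
\end{equation}
Outside $E$ we have $u(t)=\rho\,u(t-T_s)$. Therefore
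\begin{align}
\int u\,dt&=\int_Eu(t)\sum_{m=0}^{h(t)-1}\rho^m\,dt,\\
\int|u|^2dt&=\int_E|u(t)|^2\sum_{m=0}^{h(t)-1}\rho^{2m}\,dt .
\end{align}
The two geometric sums satisfy
\begin{equation}
\frac{\left(\sum_{m<h}\rho^m\right)^2}{\sum_{m<h}\rho^{2m}}=\frac{1-\rho^h}{1+\rho^h}\,\frac{1+\rho}{1-\rho}=\frac{\tanh(ah)}{\tanh a}.
\end{equation}
Applying the Cauchy--Schwarz inequality to Eq.~\eqref{eq:Fu} thus yields
\begin{equation}
F\le\frac1{T_i}\int_E\frac{\tanh[ah(t)]}{\tanh a}\,dt
\le\frac{\tau_0}{T_i}\,\frac{\tanh(aT_i/\tau_0)}{\tanh a}.
\end{equation}
The last step uses Jensen's inequality and Eq.~\eqref{eq:kac}, since $\tanh$ is concave and increasing for positive arguments. With $x_0=aT_i/\tau_0$, this is Eq.~\eqref{eq:limit}.

For our source with $b=0$, the function $\phi$ is constant on an interval of length $\tau_0=2\tau=T_s-T_i$. If $T_i/\tau_0$ is an integer, the translates of this interval tile the circle. Then $h=T_i/\tau_0$, $u$ is constant on $E$, and every inequality above is an equality.

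\section{The fidelity with a coated facet}
\label{app:main}

Since $\psi_1=\psi_2$, we have $1-F=I_{\rm out}/I$. Here, $I$ is the integral of $S$ over all $\omega$, and $I_{\rm out}$ is the integral over $|\omega|>\pi/T_i$. We abbreviate $M=\mu_sT_i+\mu_iT_s$.

We begin with an upper bound on $I_{\rm out}$. Let $s_j=\sin(\theta_j/2)$ and $c_j=\cos(\theta_j/2)$. Equation~\eqref{eq:identity} gives
\begin{equation}
|\Phi|^2=\frac{4(s_sc_i-c_ss_i)^2}{\omega^2\Theta^2}\le\frac{8(s_s^2c_i^2+c_s^2s_i^2)}{\omega^2\Theta^2}.
\end{equation}
Because $s_j^2\le D_j$, signal and idler separate:
\begin{equation}
S\le\frac{8}{\omega^2\Theta^2}\left(\frac{c_s^2}{D_s}+\frac{c_i^2}{D_i}\right).
\label{eq:split}
\end{equation}
For $|\theta|\le\pi$ and $y=\theta/2$, the inequality $(\sin y/y)^2\ge1-y^2/3$ implies
\begin{equation}
\sum_{n\ne0}\frac{1}{(\theta+2\pi n)^2}=\frac{1}{4\sin^2y}-\frac1{4y^2}\le\frac{y^2}{12\sin^2y}.
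\end{equation}
After multiplication by $\cos^2y$, the right-hand side is at most $1/12$. Folding the following integral onto one period and using Eq.~\eqref{eq:poisson}, we obtain
\begin{equation}
\int_{|\theta_j|>\pi}\frac{c_j^2}{D_j}\frac{d\theta_j}{\theta_j^2}\le\frac1{12}\int_{-\pi}^{\pi}\frac{d\theta_j}{D_j}=\frac{\pi}{6\mu_j}.
\label{eq:fold}
\end{equation}

By Eq.~\eqref{eq:slope}, $T_i\le\theta_s'\le T_s$. Hence $|\omega|>\pi/T_i$ implies $|\theta_s|>\pi$, and $d\omega/\omega^2\le(T_s^2/T_i)\,d\theta_s/\theta_s^2$. For the idler, $d\omega/\omega^2=T_i\,d\theta_i/\theta_i^2$. Equations~\eqref{eq:split} and~\eqref{eq:fold} then give
\begin{equation}
I_{\rm out}\le\frac{4\pi}{3\Theta^2}\left(\frac{T_s^2}{T_i\mu_s}+\frac{T_i}{\mu_i}\right)\le\frac{4\pi}{3\Theta^2}\,\frac{T_s}{T_i}\,\frac{M}{\mu_s\mu_i}.
\label{eq:Iout}
\end{equation}

It remains to bound $I$ from below. From Eq.~\eqref{eq:Phi} and $\tau=(1-b)\Theta/2$,
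\begin{equation}
\begin{split}
|\Phi|^2&=\frac{\sin^2(\omega\tau)/(\omega\tau)^2}{1+4b\sin^2(\omega\tau/2)/(1-b)^2}\\
&\ge1-\frac{\omega^2\tau^2}{3}-\frac{b\,\omega^2\Theta^2}{4}\ge1-\frac{\omega^2\Theta^2}{4}.
\end{split}
\end{equation}
In addition, $|\theta_j|\le T_j|\omega|$ implies $D_j\le\mu_j^2(1+\omega^2/\kappa_j^2)$. Therefore
\begin{equation}
\begin{split}
I&\ge\frac{1}{\mu_s^2\mu_i^2}\int\frac{(1-\omega^2\Theta^2/4)\,d\omega}{(1+\omega^2/\kappa_s^2)(1+\omega^2/\kappa_i^2)}\\
&=\frac{1}{\mu_s^2\mu_i^2}\,\frac{\pi\kappa_s\kappa_i}{\kappa_s+\kappa_i}\left(1-\frac{\kappa_s\kappa_i\Theta^2}{4}\right)\\
&\ge\frac{2\pi(1-\mu_s\mu_i)}{\mu_s\mu_iM},
\end{split}
\label{eq:Itot}
\end{equation}
where the last step uses $\Theta^2\le T_sT_i$. Dividing Eq.~\eqref{eq:Iout} by Eq.~\eqref{eq:Itot} proves Eq.~\eqref{eq:main}.

\section{Errors and higher-order dispersion}
\label{app:errors}

The results of this appendix are leading-order estimates for $\mu_s=\mu_i$ and $b$ close to one. The bounds above do not rely on them.

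Errors matter most at the side clusters, where $wB=1$. These lie at $\omega=k\pi/\tau$ with integer $k\ne0$. Suppose an error leaves an amplitude $\delta\Phi_k$ there. For odd $k$ the round-trip times differ by about $\tau$. By Eq.~\eqref{eq:weights}, the cluster then contains the equivalent of
\begin{equation}
\sum_n\frac{1}{1+\pi^2(n+q)^2/(2x_0)^2}\le2x_0\coth(2x_0)
\end{equation}
doubly resonant lines. Here, $q$ is the offset between the two combs, and the average of the sum over $q$ is $2x_0$. A doubly resonant side line outweighs the central line by $(T_s+T_i)/(2T_i)$, because it is broader. For even $k$ the round-trip times differ by $\Theta$, and the cluster contains at most about one line. The loss of fidelity is thus
\begin{equation}
\begin{split}
\delta F&\lesssim G\sum_{k\ \rm odd}|\delta\Phi_k|^2+\sum_{k\ne0\ \rm even}|\delta\Phi_k|^2,\\
G&=\frac{T_s+T_i}{T_i}\,x_0\coth(2x_0).
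\end{split}
\end{equation}

First, let the two passes have complex profiles $g_\pm(t)\approx1$ on $[0,\tau]$, so that $\Phi=(2\tau)^{-1}\int_0^\tau(g_-+Bg_+)e^{i\omega t}dt$. At the clusters $B=(-1)^k$. By Parseval's theorem, the odd sum equals $\epsilon^2/4$, where $\epsilon$ is the root-mean-square value of $g_+-g_-$. The even sum equals the variance of $(g_++g_-)/2$. This covers unequal pump powers, loss between the passes and phase errors. It also covers focusing, for which $|g|=(1+z^2/z_R^2)^{-1/2}$ at a distance $z$ from the waist. For $z_R=40\,$mm we find $\epsilon\approx0.014$ in crystal~1 and less in crystal~2. A weak idler reflection at the coated facet adds the same phase at all odd $k$, so it is removed when the side clusters are minimized.

Second, a timing error $s$ between the passes gives $|\delta\Phi_k|\approx|s|/\tau$ for odd $k$. A gap error $\delta d$ causes $s=2\,\delta d/c$. It also moves the even clusters off the zeros of $f$, which leaves the same amplitude there. A passband of $\pm0.75\,$THz contains the clusters with $|k|\le4$, so
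\begin{equation}
\delta F\lesssim4(G+1)(s/\tau)^2 .
\end{equation}
The neglected walk-off in Eq.~\eqref{eq:indices} amounts to $s\approx0.006\,\tau$ for pairs from crystal~1. The choice of $d$ can share it between the two processes, and the same Sellmeier equations predict that it vanishes for an idler near $1530\,$nm. The figures in Section~\ref{sec:control} use $\epsilon=0.03$ and $s=0.005\,\tau$ and treat the errors as independent.

Third, group-velocity dispersion adds a phase $\beta\omega^2$ between the passes. The sum $k_s''+k_i''$ is about $540\,\mathrm{fs^2/mm}$ in the emitting crystal and $490\,\mathrm{fs^2/mm}$ in the other one~\cite{Gayer}. This gives $\beta\approx3800\,\mathrm{fs}^2$ for crystal~1 and $\beta\approx1350\,\mathrm{fs}^2$ for crystal~2. Within the passband, the phase acts as a timing error $\beta\omega$ and costs about $3\times10^{-5}\,G$. Without a bandpass, the odd sum is roughly
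\begin{equation}
\frac{\tau}{2\pi}\int\frac{4\sin^2(\beta\omega^2/2)}{\omega^2\tau^2}\,d\omega=\frac1\tau\sqrt{\frac{2\beta}{\pi}},
\end{equation}
which is $0.016$ and $0.009$ for the two crystals. Multiplying their mean by the average cluster weight $x_0(T_s+T_i)/T_i$ gives the wing contributions quoted in Section~\ref{sec:control}.

\end{document}
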